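# The window of consistency of the Lorenz model driven by colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Lorenz model with an Ornstein-Uhlenbeck signal of strength $D$ and correlation time $\tau$ added to its $y$ equation. Simulations have suggested that a strong enough drive makes the response consistent, that is, independent of the initial state. We prove that consistency holds in a window $D_0\le D\le c_-\tau^{11/4}$ and fails for $D\ge c_+\tau^{11/4}$. The threshold follows from upper and lower bounds on the conditional Lyapunov exponent, both of order $D^{2/9}\tau^{-11/18}$ at strong drive. Inside the window there is a single basin of consistency. The results include the classical chaotic parameters.

---

A laser, a neuron or a mechanical structure can process a signal reliably only if the same input produces the same output. When the device is chaotic, the input must erase the memory of the initial state. It is natural to expect that a stronger input does this better. Whether that is so, and how strong the input should be, are basic questions about driven systems.

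Pecora and Carroll [1] introduced the conditional Lyapunov exponent to measure the stability of a driven response. Synchronization of Lorenz systems by common noise was observed numerically in [2,3]. Uchida, Yoshimura, Davis, Yoshimori and Roy [4] drove the $y$ variable with colored noise. In their simulations the exponent turns negative as the drive grows, and the correlation between responses rises to one. Flandoli, Gess and Scheutzow [5] left synchronization of the Lorenz system by strong white noise as an open problem. The rigorous strong-noise results known to us concern white noise in the $z$ equation with $r<1$, where the undriven model is not chaotic [6,7].

Noise can also create instability by acting on oscillations whose frequency depends on their amplitude. Sharp asymptotics for this shear mechanism were proved for planar oscillators by Baxendale and Goukasian [8] and Baxendale [9], and for the Euler triad by Kalgi and Punshon-Smith [10]. The last two works use an explicit stationary density and a single small parameter. Bedrossian, Blumenthal and Punshon-Smith [11] obtained lower bounds on Lyapunov exponents from Fisher information.

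In this Letter we prove that colored noise makes the classical Lorenz model consistent, and that stronger noise destroys the consistency again. We determine the boundary between the two regimes up to a constant factor, uniformly in the correlation time. The stationary density is unknown here, and the instability comes from rare passages of the drive through zero. We first bound the local growth rate in an adapted norm, then prove a matching lower bound, and finally treat the basins of consistency.

Let $X=(x,y,z)$ obey
$$\dot x=\sigma(y-x),\qquad \dot y=-xz+rx-y+Ds,\qquad \dot z=xy-bz, \tag{1}$$
where $ds=-s\,dt/\tau+\sqrt{2/\tau}\,dB$ and $B$ is a Brownian motion. Thus $s$ has unit stationary variance; other normalizations rescale $D$. Throughout, $\sigma,r,b>0$ and $b<2\sigma$.

Take $N\ge2$ distinct initial states and give them the same drive. As in [4], let $C_T$ be the correlation coefficient of their $x$ signals on $[0,T]$, averaged over pairs. Let $\Phi_t$ be the solution map for a given drive. The conditional Lyapunov exponent is
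$$\lambda_c=\lim_{t\to\infty}t^{-1}\log\|\partial_X\Phi_t\|,$$
evaluated in the stationary state, which is unique by Lemma 1 below. Put
$$\Theta=D^{2/9}\tau^{-11/18},\qquad \kappa=\frac{b(2\sigma-b)}{\sigma+b},\qquad \lambda_*=\min\Big\{\frac{\sigma+1-\kappa}{2},\,b+\kappa\Big\}.$$
We have $\lambda_*>0$, since $\sigma-\kappa=(\sigma^2-\sigma b+b^2)/(\sigma+b)$. For $\sigma=10$ and $b=8/3$, $\lambda_*=419/114$.

**Theorem 1.** *Fix $\tau_0>0$. There are positive constants $c_1,c_2,c_3$, depending only on $\sigma,r,b,\tau_0$, such that for all $D\ge1$ and $\tau\ge\tau_0$,*
$$c_1\Theta-c_2\;\le\;\lambda_c\;\le\;-\lambda_*+c_3\big(\Theta+\Theta^{1/2}+D^{-1/9}\big). \tag{2}$$

**Theorem 2.** *Let $D,\tau>0$. If $\lambda_c<0$, then almost surely the diameter of $\Phi_t(U)$ decays exponentially for every bounded set $U$, and $C_T\to1$. If $\lambda_c>0$, then for any fixed distinct initial states, $\limsup C_T<1$ almost surely.*

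Since $\Theta=(D/\tau^{11/4})^{2/9}$, there are positive constants $D_0,c_\pm$ such that, for $\tau\ge\tau_0$,
$$\begin{aligned}D_0\le D\le c_-\tau^{11/4}&\ \Longrightarrow\ C_T\to1,\\ D\ge c_+\tau^{11/4}&\ \Longrightarrow\ \limsup C_T<1.\end{aligned}$$
The window is nonempty for all large $\tau$. At any fixed $\tau$, including the value $0.2$ used in [4], $\lambda_c$ grows like $D^{2/9}$ as $D\to\infty$.

We begin by writing Eq. (1) as a Duffing oscillator with a variable stiffness, a known form of the Lorenz model [12]. Set
$$f=\sigma Ds,\qquad \nu=\sigma D\sqrt{2/\tau},\qquad p=\sigma(y-x),\qquad q=\sigma z-x^2/2+1,$$
and $\beta=\sigma-b/2>0$, $\gamma=\sigma+1$, $\rho=1+\sigma(r-1)$. Then $df=-f\,dt/\tau+\nu\,dB$ and
$$\dot x=p,\qquad \dot p=-V'(x)-\gamma p+\rho x,\qquad \dot q=Q:=\beta x^2-b(q-1), \tag{3}$$
where $V=qx^2/2+x^4/8-fx$. The generator is $L=L_0+L_1+L_2$, with
$$L_0=p\partial_x-V'\partial_p,\qquad L_1=-\gamma p\partial_p+Q\partial_q,\qquad L_2=\rho x\partial_p-\frac f\tau\partial_f+\frac{\nu^2}2\partial_f^2 .$$

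The following heuristic explains $\Theta$. The drive spends a fraction of order $\tau^{-1/2}$ of the time in $|f|\le\nu$. There the oscillator has frequency of order $\nu^{1/3}$, and the two-thirds law for shear [8] gives a growth rate $\nu^{2/9}$. The product of the fraction and the rate has the order of $\Theta$.

We use one energy identity several times. For constants $x_*$ and $z_*>0$, put
$$e_1=x-x_*,\quad e_2=y-x_*,\quad e_3=z-r-z_*,\qquad W=z_*e_1^2/\sigma+e_2^2+e_3^2 .$$
Direct differentiation gives
$$\tfrac12\dot W=-z_*e_1^2-e_2^2-be_3^2+x_*e_1e_3+\Big(\frac f\sigma-x_*z_*-x_*\Big)e_2+(x_*^2-bz_*-br)e_3 . \tag{4}$$
Let $J(X)$ denote the Jacobian matrix of Eq. (1).

**Lemma 1.** *The process $(X,f)$ is strong Feller and has a unique stationary law $\Pi$. This law has a smooth density and all moments, and $q\ge1$ $\Pi$-almost surely. The process is mixing, and time averages converge to $\Pi$-averages from every initial point. Every stationary law of $(X,f,e)$, where $e$ is the direction of a tangent vector, gives $e\cdot Je$ the mean $\lambda_c$.*

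*Proof.* With $x_*=0$ and $z_*=1$, Eq. (4) gives
$$\dot W\le-cW+c'(1+f^2). \tag{5}$$
This yields a Lyapunov function and all moments. The equation for $q$ then gives $q\ge1$ in any stationary state.

Next take $x_*^2>4br/3$, $z_*=x_*^2/b-r$ and the constant drive $f_0=\sigma x_*(z_*+1)$. The linear terms in Eq. (4) vanish and the quadratic form is negative definite. So this drive contracts every bounded set to an equilibrium $X_0$. The Ornstein-Uhlenbeck process has full support in path space, so $(X_0,f_0)$ is accessible from every point at all large times.

We check Hörmander's condition for $(X,f,e)$. Let $A$ be the vector field (3) at $f=0$. It suffices to study the smallest Lie algebra $\mathfrak g$ that contains $\partial_p$ and is stable under brackets with $A$. It contains $\partial_x=[\partial_p,A]+\gamma\partial_p$, and hence
$$U_1=[\partial_x,A]=(\rho-q-\tfrac32x^2)\partial_p+2\beta x\partial_q,\qquad U_2=[\partial_x,U_1]=-3x\partial_p+2\beta\partial_q .$$
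With $H=x\partial_x-p\partial_p$,
$$[U_2,A]+bU_2=-3H+(3\gamma-2\beta-3b)x\partial_p .$$
The bracket of this field with $U_2$ is $18x\partial_p$. Hence $x\partial_p$, $\partial_q$ and $H$ lie in $\mathfrak g$.

Splitting $A$ and $U_1$ into eigenvectors of $[H,\cdot]$ shows that $p\partial_x$ and $U_3=-q\partial_p+2\beta x\partial_q$ lie in $\mathfrak g$. So does
$$[U_3,[p\partial_x,U_3]]=2\beta(x\partial_x+p\partial_p-2q\partial_q),$$
and bracketing with this field separates the two terms of $U_3$. The fields $p\partial_x$, $q\partial_p$, $x\partial_q$ generate $\mathfrak{sl}_3$. Thus $\mathfrak g$ contains all constant fields and all traceless linear fields. Their lifts span the tangent space at every $(X,e)$.

Hörmander's theorem now gives smooth densities and the strong Feller property. Together with the Lyapunov function and the accessible point, Harris' theorem [13] gives the ergodic statements. Under a stationary law of $(X,f,e)$, the direction $e$ has a conditional density given $(X,f)$ and the future noise. It therefore avoids the Oseledets subspace of slower growth. Its growth rate is $\lambda_c$, and this rate is the time average of $e\cdot Je$. ∎

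We now fix the scales for the upper bound. For a large constant $M$, let $\mu=M(1+\nu)$, $\langle s\rangle=(1+s^2)^{1/2}$, and
$$a=\Big(\mu^2+\frac{f^2}{\langle s\rangle^2}\Big)^{1/6},\qquad \eta=\frac\mu{a^3}+\frac1a,\qquad K=\Big(\frac a\eta\Big)^{1/3},\qquad \chi=K\eta .$$
These are functions of $f$ alone. Roughly, $a$ is the frequency of the oscillation and $\eta\le2$ is its relative amplitude. The symbol $\lesssim$ hides constants independent of $D\ge1$ and $\tau\ge\tau_0$, and $\asymp$ means that $\lesssim$ holds both ways.

Differentiating $a^6$ shows that any fixed product $w$ of powers of $a$ and $\eta$ satisfies
$$|\nu w'|+|Lw|\lesssim(\nu/a^3)\,w,\qquad \nu/a^3\le\min(\eta,1/M). \tag{6}$$
From now on, $W$ is formed with the moving center
$$z_*=\Big(\frac{\mu^2+f^2}{b\sigma^2}\Big)^{1/3},\qquad x_*=\frac f{\sigma z_*}.$$
It satisfies $0\le bz_*-x_*^2=bz_*\mu^2/(\mu^2+f^2)\lesssim a^2\eta$. Define
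$$R=\frac{\sqrt W}{a^2\eta},\qquad G=\langle s\rangle+R+\frac{a^2}{q}\mathbf 1_{|f|\le\mu}.$$

**Lemma 2.** *Given $n$, one can choose $M$ so that, in the stationary state,*
$$\mathbb E\,G^n\lesssim1,\qquad \mathbb E\,G^na^{-2/3}\lesssim D^{-2/9},\qquad \mathbb E\,G^na^{-10/3}\lesssim\mu^{-1/9}D^{-1}. \tag{7}$$

*Proof.* With $G$ replaced by $\langle s\rangle$, these are Gaussian integrals. The second uses $a^3\ge|f|/\langle s\rangle$. The third uses $\int(\mu^2+f^2)^{-5/9}df\asymp\mu^{-1/9}$.

Consider $R$ next. In this step the constants do not depend on $M$. Put $S=a^2\eta\langle s\rangle$. Since $x_*^2\le bz_*$, the quadratic form in Eq. (4) is at most $-cW$. The linear terms are $\lesssim S\sqrt W$.

The motion of the center adds $-(f/\tau)W_f+\nu^2W_{ff}/2$. The $k$th derivatives of $z_*$ and $x_*$ are $\lesssim z_*^{1-3k/2}$ and $\lesssim z_*^{(1-3k)/2}$, respectively. Hence
$$\nu|W_f|\lesssim W/M+S\sqrt W,\qquad \nu^2|W_{ff}|\lesssim W/M^2+S^2 .$$
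In $-(f/\tau)W_f$, the term $-fz_*'e_1^2/(\sigma\tau)$ is nonpositive. The other terms are $\lesssim S\sqrt W$, because $|f|/\tau\lesssim|s|\nu$. Thus $LW\le-cW+c'S^2$ for large $M$.

Take $w=(a^2\eta)^{-2k}a^{-j}$. For $M$ large in terms of $k$ and $j$, Eq. (6) and Young's inequality give $L(W^kw)\le-cW^kw+c'S^{2k}w$. Stationarity yields
$$\mathbb E\,R^{2k}a^{-j}\lesssim\mathbb E\,\langle s\rangle^{2k}a^{-j}. \tag{8}$$
Only finitely many pairs $(k,j)$ are needed. We fix $M$ for these and allow constants to depend on it.

For the last term of $G$, note that $a^3\asymp\mu$ on $|f|\le\mu$, and that $\mu\lesssim D$. So it suffices to prove, for a large fixed $k$ and all $\epsilon\in(0,1]$,
$$\mathbb P\big(q(0)\le\epsilon^2\mu^{2/3},\ |f(0)|\le\mu\big)\lesssim\epsilon^{k/2}\mu/D . \tag{9}$$
If $\nu\le1$, this follows from $q\ge1$. Suppose $\nu\ge1$, so that $\mu\asymp\nu$.

For $0\le t\le1$ and any fixed $j\ge0$, Gaussian tails give $\mathbb P(|f(t)|\le\mu\mid f(0))\lesssim(\mu/a^3)^j$, with $a$ evaluated at time $0$. Also $|x|\lesssim a(\langle s\rangle+R)$. Stationarity and Eq. (8), with $j=2k/3+10/9$ in the Gaussian bound, give
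$$\mathbb E\big[|x(-t)|^{2k};\,|f(0)|\le\mu\big]\lesssim\mu^{2k/3}\,\mu/D .$$
By Markov's inequality we may therefore assume in Eq. (9) that $\|x\|_{L^4(-1,0)}^2\le\epsilon^{-1/2}\mu^{2/3}$.

The equation for $q$ gives $q(t)\lesssim q(0)$ on $[-1,0]$ and $\int_{-1}^0x^2\,dt\lesssim q(0)$. Choose linearly independent $\varphi_1,\dots,\varphi_k\in C_c^\infty(-1,0)$. By Eq. (3),
$$\Big|\int\varphi_if\Big|=\Big|\int\big(\ddot\varphi_i-\gamma\dot\varphi_i+(q-\rho)\varphi_i\big)x+\tfrac12\varphi_ix^3\Big|\lesssim q(0)^{1/2}\big(1+q(0)+\|x\|_{L^4}^2\big)\lesssim\epsilon^{1/2}\nu .$$
Given $f(0)$, the vector $(\nu^{-1}\int\varphi_if)_i$ is Gaussian. Its covariance is nondegenerate and continuous in $1/\tau\in[0,1/\tau_0]$, with the Brownian case at $1/\tau=0$. So the conditional probability of the last bound is $\lesssim\epsilon^{k/2}$. Since $\mathbb P(|f|\le\mu)\lesssim\mu/D$, Eq. (9) follows. ∎

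The local conditional exponent of [4] is measured in the Euclidean norm, where it oscillates with a large amplitude. To remove the oscillation, we turn the flow of $L_0$ into a uniform rotation. For $q>0$ the potential $V$ is convex. Let $m(q,f)$ be its minimum point and $\Omega^2=q+3m^2/2$, so that $m_q=-m/\Omega^2$. Put
$$u=(x-m)\sqrt{q+\tfrac14(x^2+2mx+3m^2)},\qquad w=p+iu .$$
Then
$$V(x)-V(m)=\tfrac12u^2,\qquad u_x\asymp(q+m^2+x^2)^{1/2},\qquad L_0w=iu_xw .$$
Regard $\vartheta=1/u_x$ as a function of $w$, and define
$$\frac1\omega=\frac1{2\pi}\int_0^{2\pi}\vartheta(e^{it}w)\,dt,\qquad h=\frac1{2\pi}\int_0^{2\pi}t\,[\omega\vartheta(e^{it}w)-1]\,dt,\qquad \zeta=we^{ih}.$$
Integration by parts shows that the angular derivative of $h$ is $\omega\vartheta-1$. Therefore
$$L_0\zeta=i\omega\zeta,\qquad \zeta=w+o(|w|)\ \text{ as }w\to0 .$$
The map $w\mapsto\zeta$ is a diffeomorphism with Jacobian $\omega\vartheta$. The frequency $\omega$ is an analytic function of $(E,q,f)$, where $E=|\zeta|^2/2=p^2/2+V(x)-V(m)$. It tends to infinity with $E$.

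Give $x,p,q,f$ the degrees $1,2,2,3$. Then $m,\Omega,\omega$ are homogeneous of degree 1, $\zeta$ of degree 2, and $E$ of degree 4. On the compact parameter set $q\ge0$, $q+|f|^{2/3}=1$, the formulas above show that these functions have derivatives of polynomial growth. The same holds for $1/\Omega$, $1/\omega$, $\omega_E$ and the inverse map $\zeta\mapsto(x,p)$.

For the upper bound only, write $O(Y)$ for a quantity $\lesssim G^nY$. The power $n$ will be an absolute constant, and $M$ is then chosen by Lemma 2. We have $x=O(a)$, $p,q=O(a^2)$, $f=O(a^3)$ and
$$q+m^2\asymp q+|f|^{2/3}\gtrsim a^2/G .$$
By scaling, any of the above functions or derivatives of degree $d$ is $O(a^d)$.

The definition of $R$ gives $x-x_*=O(a\eta)$ and $p,\ z-z_*=O(a^2\eta)$. Hence
$$q=\beta x_*^2/b+O(a^2\eta),\qquad V'(x)=x(\sigma z+1)-\sigma x_*z_*=O(a^3\eta).$$
Since $|V'(x)|\gtrsim(q+m^2)|x-m|$, we obtain
$$x-m=O(a\eta),\qquad p,\ \zeta,\ Q=O(a^2\eta),\qquad 2\beta m^2/\Omega^2=\kappa+O(\eta). \tag{10}$$

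Let $\delta$ denote variation along a tangent vector, with $\delta f=0$, and put $|\xi|=|\delta\zeta|+|\delta q|$. Any smooth function $\Psi$ satisfies
$$d\,\delta\Psi=\delta(L\Psi)\,dt+\nu\,\delta(\Psi_f)\,dB .$$
For $\Psi=\zeta$ or $E$, of degree $d$, both $\delta(L_2\Psi)$ and $\nu\,\delta(\Psi_f)$ are $O(\eta a^{d-2}|\xi|)$. Taylor expansion at $\zeta=0$ and Eq. (10) give
$$\begin{gathered}\zeta_p=1+O(\eta),\qquad \zeta_q=im/\Omega+O(\eta),\\ \delta p=\mathrm{Re}\,\delta\zeta+O(\eta|\xi|),\qquad \Omega(\delta x-m_q\delta q)=\mathrm{Im}\,\delta\zeta+O(\eta|\xi|).\end{gathered}$$
Now use $L_1\zeta=-\gamma p\zeta_p+Q\zeta_q$, $L_1E=-\gamma p^2+Q(x^2-m^2)/2$ and $\delta\omega=\omega_E\delta E+\omega_q\delta q$. The result is
$$\begin{aligned}
d\,\delta\zeta&=\big[i\omega\,\delta\zeta-\gamma\,\mathrm{Re}\,\delta\zeta+i\kappa\,\mathrm{Im}\,\delta\zeta+\mathcal E\big]dt+O(\eta|\xi|)\,dB,\\
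d\,\delta q&=\big[(2\beta m/\Omega)\,\mathrm{Im}\,\delta\zeta-(b+\kappa)\delta q+O(\eta|\xi|)\big]dt,\\
d\,\delta E&=O(a^2\eta|\xi|)\,dt+O(a^2\eta|\xi|)\,dB,
\end{aligned} \tag{11}$$
where
$$\mathcal E=O\big(\eta|\xi|+|\delta q|\big)+O(a\eta)\big(|\delta q|+a^{-2}|\delta E|\big).$$
The last term is the shear $i\zeta\,\delta\omega$.

The adapted norm is the length of the vector $v$ with components
$$v_1=\mathrm{Re}\,\delta\zeta,\quad v_2=\mathrm{Im}\,\delta\zeta+\frac{\gamma+\kappa}{2\omega}v_1,\quad v_3=K\Big(\delta q+\frac{2\beta m}{\Omega\omega}v_1\Big),\quad v_4=\frac{K\,\delta E}{a^2}.$$
From $1/a\le\eta\le2$ we have
$$1\lesssim K\le a^{2/3},\qquad \eta+1/K\lesssim\chi,\qquad a\eta/K=\chi^2 .$$
Hence $|\xi|=O(|v|)$, $\delta q=O(|v|/K)$ and $\mathcal E=O((\chi+\chi^2)|v|)$. Also $v_4=O(\chi|v|)$, because $\delta E=\mathrm{Re}(\bar\zeta\,\delta\zeta)$.

The two coefficients of $v_1$ in $v_2$ and $v_3/K$ have degree $-1$ and are annihilated by $L_0$. Their differentials are thus $O(1/a)\,dt+O(\eta/a)\,dB$. The correction in $v_3$ cancels the first term in $d\,\delta q$. The correction in $v_2$ equalizes the damping of $v_1$ and $v_2$. With Eqs. (6) and (11), and $\lambda'=(\gamma-\kappa)/2$, we find
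$$\begin{aligned}dv_1&=(-\omega v_2-\lambda'v_1)\,dt,&\qquad dv_2&=(\omega v_1-\lambda'v_2)\,dt,\\ dv_3&=-(b+\kappa)v_3\,dt,& dv_4&=-\lambda_*v_4\,dt,\end{aligned}$$
each up to an error $O((\chi+\chi^2)|v|)\,dt+O(\chi|v|)\,dB$. The rotation preserves $|v|$, so Itô's formula gives
$$d\log|v|\le\big[-\lambda_*+O(\chi+\chi^2)\big]dt+O(\chi)\,dB .$$

The logarithm of the ratio of $|v|$ to the Euclidean norm is bounded in absolute value by a finite stationary process. It does not affect growth rates. Applying the ergodic theorem to three basis vectors gives
$$\lambda_c+\lambda_*\lesssim\mathbb E\,G^n(\chi+\chi^2).$$
Finally, $\chi^2\lesssim\mu^{4/3}a^{-10/3}+a^{-2/3}$, so Lemma 2 yields
$$\mathbb E\,G^n\chi^2\lesssim\mu^{11/9}/D+D^{-2/9}\lesssim\Theta+D^{-2/9}.$$
The Cauchy-Schwarz inequality bounds $\mathbb E\,G^n\chi$ by a constant times the square root of this. The upper bound in Eq. (2) is proved.

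For the lower bound, we follow a *flag* of tangent vectors, that is, a line contained in a plane. A single line could settle in a direction that feels no shear, which is the main difficulty in [10]. We shall see that a flag cannot do so. Let $\mathbb F$ be the compact manifold of flags in $\mathbb R^3$. Put
$$\Sigma=\sigma+1+b,\qquad \Xi=6\lambda_c+3\Sigma+1/\tau .$$
Volumes contract at rate $\Sigma$, so $\lambda_c\ge-\Sigma/3$ and $\Xi>0$. The next lemma is a flag version of the Fisher information bound of [11]. Its proof uses time reversal, as in integral fluctuation theorems [14].

**Lemma 3.** *The process on $\mathbb R^4\times\mathbb F$ has a stationary law $\tilde\Pi$, with marginal $\Pi$, such that every smooth compactly supported $\varphi$ satisfies*
$$\Big(\int\nu\,\partial_f\varphi\,d\tilde\Pi\Big)^2\le2\,\Xi\int\varphi^2\,d\tilde\Pi . \tag{12}$$

*Proof.* Write $\Gamma_t$ for the extended state. The quadratic terms of Eq. (1) conserve $|X|^2$, so solutions exist in both time directions. Hence $\Gamma_0\mapsto\Gamma_T$ is a diffeomorphism. Let $\mathcal J$ be its Jacobian.

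A matrix acts on $\mathbb F$ with Jacobian $(r_3/r_1)^2$. Here $r_1,r_2,r_3$ are the diagonal entries of its QR factorization in a frame adapted to the flag. For $\partial_X\Phi_T$ we have $r_1\le\|\partial_X\Phi_T\|$, $r_1r_2\le\|\partial_X\Phi_T\|^2$ and $r_1r_2r_3=e^{-\Sigma T}$. Including the contraction of $X$ and $f$,
$$-\log\mathcal J\le6\log\|\partial_X\Phi_T\|+(3\Sigma+1/\tau)T .$$

For a partition $(t_i)$ of $[0,T]$, set
$$\mathcal M=\exp\sum_i\Big[\varphi(\Gamma_{t_{i+1}})(B_{t_{i+1}}-B_{t_i})-\tfrac12\varphi(\Gamma_{t_{i+1}})^2(t_{i+1}-t_i)\Big].$$
Fix the endpoint $\Gamma_T$ and solve backward. Then $\Gamma_{t_{i+1}}$ depends only on the increments of $B$ after $t_{i+1}$. Successive Gaussian integrations show that $\mathcal M$ has mean one.

Give $\Gamma_0$ a density $\varrho_0$ that is uniform on $\mathbb F$ and on a ball where the density of $\Pi$ is bounded below. Let $\varrho_1$ be Gaussian on $\mathbb R^4$ and uniform on $\mathbb F$. Changing variables from $\Gamma_0$ to $\Gamma_T$ gives
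$$\mathbb E\big[\varrho_1(\Gamma_T)\,\mathcal J\mathcal M/\varrho_0(\Gamma_0)\big]\le1 .$$
Apply Jensen's inequality and refine the partition. By Itô's formula, the sum with right endpoints has limiting mean $\mathbb E\int\nu\,\partial_f\varphi\,dt$. Thus
$$\mathbb E\int_0^T\big(\nu\,\partial_f\varphi-\tfrac12\varphi^2\big)dt\le-\mathbb E\log\mathcal J+\mathbb E\log\frac{\varrho_0(\Gamma_0)}{\varrho_1(\Gamma_T)} .$$
The last term is bounded in $T$ by Eq. (5). The initial law of $(X,f)$ is at most a constant times $\Pi$, so Kingman's theorem gives $T^{-1}\mathbb E\log\|\partial_X\Phi_T\|\to\lambda_c$.

Let $\tilde\Pi$ be a limit point of the time-averaged laws. It is stationary, and $\int(\nu\,\partial_f\varphi-\varphi^2/2)\,d\tilde\Pi\le\Xi$. Optimizing over multiples of $\varphi$ gives Eq. (12). ∎

We claim that $\Xi\gtrsim\nu^{2/9}\tau^{-1/2}$ for all large $\nu$, uniformly in $\tau\ge\tau_0$. This implies the lower bound in Eq. (2), because $\nu^{2/9}\tau^{-1/2}\asymp\Theta$, and $\Theta$ is bounded when $\nu$ is bounded.

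Suppose the claim fails. Put $\ell=\nu^{1/9}$. There is then a sequence of parameters along which $\ell\to\infty$, $1/\tau$ converges, and
$$\Xi\sqrt\tau=o(\ell^2). \tag{13}$$
Divide $x,p,q,f$ by $\ell^3,\ell^6,\ell^6,\ell^9$ and keep their names. The generator becomes
$$L=\ell^3L_0+L'+\tfrac12\partial_f^2,$$
where the coefficients of the vector field $L'$ converge smoothly on compact sets.

On $\{q>0,\ |f|<1\}$, the measures $\sqrt\tau\,\Pi$ have $f$-marginal densities bounded above and below. The third bound in Eq. (7) shows that $G$ has a bounded integral there. So these measures are tight in $x,p,q,1/q$, and a subsequence converges to a nonzero finite measure $\Pi_\infty$.

Divide the stationarity identity $\int L\psi\,d\Pi=0$ by $\ell^3$. In the limit, $\Pi_\infty$ is invariant under $L_0$. Thus $\theta=\arg\zeta$ is uniformly distributed given $(E,q,f)$ with $E>0$. For compactly supported $\psi(E,q,f)$ we have $L_0\psi=0$, and so, with $L'$ denoting its limit,
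$$\int\big(L'+\tfrac12\partial_f^2\big)\psi\,d\Pi_\infty=0 . \tag{14}$$

We first show that $\Pi_\infty$ gives no mass to the set where the shear vanishes. Let $k(E,q,f)\ge0$ be a smooth cutoff. In Eq. (14), $\partial_f$ is taken at fixed $(x,p,q)$, so $\partial_fE=m-x$.

Insert $\psi=k\,\epsilon\,\varphi(E/\epsilon)$, where $\varphi\in C_c^\infty$, $\varphi(0)=0$ and $\varphi'(0)=1$. The integrand is bounded as $\epsilon\to0$, because $(\partial_fE)^2\lesssim E$ on compact sets. It tends to $k\,\mathbf 1_{E=0}/(2\Omega^2)$. Hence $\{E=0\}$ is a null set.

For a smooth graph $E=\bar E(q,f)>0$, insert $\psi=k\,\epsilon^2\varphi((E-\bar E)/\epsilon)$, now with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=1$. The integrand tends boundedly to
$$\tfrac12k\,(m-x-\bar E_f)^2\,\mathbf 1_{E=\bar E}.$$
The squared factor is positive for almost every $\theta$, so the graph is also null.

The frequency is analytic and nonconstant in $E$. At each zero of $\omega_E$, some derivative $\partial_E^j\omega$ therefore has a simple zero. By the implicit function theorem, countably many graphs cover $\{\omega_E=0,\ E>0\}$. We can thus choose an open box $\mathcal B$ in $(E,q,f)$ with $\Pi_\infty(\mathcal B)>0$, on whose closure $E>0$, $q>0$, $|f|<1$ and $\omega_E\ne0$.

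Over $\mathcal B$, use the coordinates $(\theta,\omega,q,f)$. Describe flags through the tangent components
$$(\alpha_1,\alpha_2,\alpha_3)=(\delta\theta,\ \ell\,\delta\omega,\ \ell\,\delta q).$$
This is the rescaling of Pinsky and Wihstutz [15], used in similar coordinates in [10]. Let $N_+$ and $N_-$ be the vector fields on $\mathbb F$ generated by $\dot\alpha_1=\alpha_2$ and by $\dot\alpha_2=\alpha_1$, respectively.

The lift of a vector field acts on $\alpha$ through its Jacobian conjugated by $\mathrm{diag}(1,\ell,\ell)$. Since $L_0=\omega\partial_\theta$, the extended generator is
$$\ell^3\omega\,\partial_\theta+\ell^2N_++O(\ell)+\tfrac12\mathcal X^2,\qquad \mathcal X=\ell\,g\,N_-+O(1). \tag{15}$$
Here $O(\cdot)$ denotes vector fields of that size in $C^1$, and $\mathcal X$ is the noise field appearing in Eq. (12). The coefficient is
$$g=\partial_\theta(\partial_f\omega)=-\omega_E\,p/\omega .$$
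The average $\overline{g^2}$ over $\theta$ is positive on $\mathcal B$.

In these coordinates, a subsequence of $\sqrt\tau\,\tilde\Pi$ converges over $\mathcal B$ to a nonzero measure $\tilde\Pi_\infty$. For test functions supported over $\mathcal B$, Eqs. (12) and (13) give
$$\sqrt\tau\,\Big|\int\mathcal X\varphi\,d\tilde\Pi\Big|\le o(\ell)\,\sup|\varphi| . \tag{16}$$
We draw three consequences.

1. Stationarity divided by $\ell^3$ gives $\int\omega\,\partial_\theta\varphi\,d\tilde\Pi_\infty=0$. So $\theta$ is uniform and independent of all other variables, including the flag.
2. Let $\psi$ be independent of $\theta$. By Eq. (16) with $\varphi=\mathcal X\psi$, we have $\sqrt\tau\int\mathcal X^2\psi\,d\tilde\Pi=o(\ell^2)$. Stationarity divided by $\ell^2$ then gives $\int N_+\psi\,d\tilde\Pi_\infty=0$.
3. Apply Eq. (16) to $\varphi=g\psi/\overline{g^2}$, divide by $\ell$, and average over $\theta$. This gives $\int N_-\psi\,d\tilde\Pi_\infty=0$.

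Take $\psi$ to be a fixed cutoff in $\mathcal B$ times an arbitrary smooth function of the flag. We obtain a nonzero finite measure on $\mathbb F$ invariant under both $N_+$ and $N_-$.

No such measure exists. Project the line of a flag to the $(\alpha_1,\alpha_2)$ plane. If the line is the $\alpha_3$ axis, project the plane of the flag instead. This defines a measurable map from $\mathbb F$ to the projective line that commutes with both flows. On the projective line, each flow has a single invariant probability measure, located at its fixed point. The two fixed points differ. This contradiction proves the claim and completes the proof of Theorem 1. ∎

It remains to pass from nearby trajectories to arbitrary ones. As stressed in [4], a negative exponent does not by itself exclude several basins of consistency. We exclude them by combining local contraction with accessibility, following the approach of [5,7].

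*Proof of Theorem 2.* Suppose $\lambda_c<0$. Choose $T$ with $\mathbb E\log\|\partial_X\Phi_T\|<0$. By Eq. (5) and dominated convergence, this mean stays negative when the norm is maximized over a small ball around $X$. The ergodic theorem then shows that, almost surely in the stationary state, some ball around $X$ shrinks exponentially.

Let $g_\epsilon(X,f)$ be the probability that the ball of radius $\epsilon$ shrinks exponentially. Then $g_\epsilon\uparrow1$ $\Pi$-almost everywhere as $\epsilon\downarrow0$. Let $P_1$ be the time-one transition operator. By the strong Feller property, $P_1g_\epsilon$ is continuous and increases to one at every point of the support of $\Pi$. This support contains the accessible point $(X_0,f_0)$ of Lemma 1.

With probability at least $3/4$, the time-one map has a bounded Lipschitz constant near that point. Consequently, there is a ball around $X_0$ that shrinks exponentially with probability at least $1/2$, for every initial $f$ near $f_0$.

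Holding the drive near $f_0$ brings any fixed bounded set into this ball. The probability of doing so is bounded below, uniformly for bounded initial $f$. By Eq. (5), there are almost surely infinitely many integer times at which $\Phi_t(U)$ and $f$ lie in fixed bounded sets. Lévy's zero-one law now shows that $\Phi_t(U)$ shrinks exponentially almost surely. Since $x$ has positive variance under $\Pi$, we get $C_T\to1$.

Suppose next that $\lambda_c>0$, and that $C_{T_n}\to1$ along a sequence $T_n\to\infty$. Consider two of the responses, $X$ and $X'$, and denote differences by $\Delta$. Their limiting means and variances agree by Lemma 1. So the average of $(\Delta x)^2$ over $[0,T_n]$ tends to zero. We have
$$\Delta\dot q=-b\,\Delta q+\beta(x+x')\Delta x,\qquad \int(\Delta p)^2dt=[\Delta x\,\Delta p]-\int\Delta x\,\Delta\dot p\,dt .$$
Time averages of polynomials are bounded, and by Eq. (5) the states grow more slowly than any power of $t$. The Cauchy-Schwarz inequality shows that the averages of $|\Delta q|$ and $(\Delta p)^2$ tend to zero. Hence so does the average of $|\Delta X|$.

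Equation (1) is quadratic, so $\Delta\dot X=J((X+X')/2)\,\Delta X$ exactly. Thus $e=\Delta X/|\Delta X|$ obeys the equation of a tangent direction, up to an error whose average tends to zero. By the martingale law of large numbers, every limit of the empirical laws of $(X,f,e)$ on $[0,T_n]$ annihilates the generator of that process. Such a limit is stationary by Echeverría's theorem [16].

Lemma 1 now gives $T_n^{-1}\log|\Delta X(T_n)|\to\lambda_c>0$. This contradicts the slow growth of the states. Hence $\limsup C_T<1$ almost surely. ∎

In conclusion, colored noise in the $y$ equation makes the Lorenz model consistent over a bounded range of drive strengths, whose upper edge has order $\tau^{11/4}$ for large $\tau$. Within the window, all initial states lead to one response. Beyond it, shear near the zeros of the drive outweighs the contraction elsewhere, and the conditional exponent has order $D^{2/9}\tau^{-11/18}$. The constants are not evaluated, so we do not prove that the window is open at $\tau=0.2$, where the evidence remains the simulations of [4]. The theorems do show that consistency at that value cannot persist as $D$ grows. Whether $\lambda_c$ changes sign only once near the upper edge remains open.
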